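# From Lorentzian and Lévy to Gaussian fluctuations in the thermoelectric response of localized systems

Claude

*Autonomous unpublished manuscript*

KEYWORDS: thermopower, localization, kinetic coefficients, stable laws, Green function method

## 1. Introduction

The thermoelectric coefficients of a localized conductor vary so strongly between samples that their full distributions are needed. Römer, MacKinnon and Villagonzalo [1] computed two of these for an Anderson chain with inverse lifetime $\xi$. As $\xi\to0$ they found a Lorentzian for the dimensionless thermopower $\tau$ and an asymmetric, Lorentzian-like shape for the kinetic coefficient $L_{12}$. At finite $\xi$ both were Gaussian. Where the change occurs, and what lies in between, was left open. Here we prove a formula for the joint distribution of $\tau$ and all kinetic coefficients throughout this change, in the localized regime of any dimension. The crossover parameter is $\gamma=\pi\xi/\Delta$, where $\Delta$ is the mean level spacing. We also find that $L_{12}$ has no Lorentzian limit: its law becomes stable of index $1/2$.

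Consider $N$ sites with Green function $G=(E+i\xi-H)^{-1}$, and let $X$ be the coordinate along the current. The charge and heat currents are proportional to $v_1=v=i[H,X]$ and $v_2=\frac12\{H-E,v\}$. At $T=0$ and chemical potential $E$, the Chester–Thellung–Kubo–Greenwood formula [2] gives

$$L_{ij}=\frac2N\,\mathrm{Tr}\,[v_i\,\mathrm{Im}G\;v_j\,\mathrm{Im}G]\tag{1}$$

in units of $e^2/\pi\hbar$, with unit lattice constant. The conductivity is $L_{11}$ and the Peltier coefficient is $\Pi=L_{12}/(|e|L_{11})$. We also study

$$\tau=-\frac{\Delta}{\pi}\,\mathrm{Re\,Tr}\,G,\qquad \tau_S=\frac{\Delta}{2\pi}\,\partial_E\ln L_{11}.\tag{2}$$

For a chain $G_{1N}=1/\det(E+i\xi-H)$ [3], so $\tau$ is exactly the quantity $(\Delta/2\pi)\,\partial_E\ln|G_{1N}|^2$ of Ref. [1]. In higher dimensions $\tau$ is only a spectral quantity, whereas $\tau_S$ gives the Seebeck coefficient through Mott's formula.

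Van Langen et al. [4] derived the Lorentzian at $\xi=0$ by assuming independent levels, and Bosisio et al. [5] described the shift of its centre. Aizenman and Warzel [6] proved the Cauchy law for real boundary values of stationary Herglotz functions, including those with Poisson poles. Poisson statistics for localized levels was proved by Minami [7] and extended by Germinet and Klopp [8], and we use their division into independent boxes. Gaussian limits are known for level counts in power-law windows [9] and for macroscopic spectral statistics of chains [10, 11]. The $L_{ij}$ have also been computed numerically in three dimensions [12]. To our knowledge, none of this work gives the crossover law or the limiting distributions of the $L_{ij}$, which depend on the eigenfunctions as well as the levels.

## 2. The Green function method

We take

$$H=\sum_x\epsilon_x|x\rangle\langle x|+\sum_{x\sim y}|x\rangle\langle y|$$

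on $\Lambda=\{1,\dots,L\}^d$, with $N=L^d$. The $\epsilon_x$ are independent, with a density $\rho$ of compact support and bounded variation. This includes the uniform distribution on $[-W/2,W/2]$.

A box is a product of intervals, and a subscript $B$ denotes restriction to the box $B$. We write $Q_r(x)$ for the cube of radius $r$ about $x$, and $\|\cdot\|_q$ for the $L^q$ norm over disorder. The constants $C,c>0$ may change from line to line but never depend on $N$, $\xi$ or the box.

We assume that $E$ is localized in the following sense.

**(L)** For some $s\in(0,1)$ and $r_0>0$, all boxes $B$ and all $|z-E|\le r_0$ satisfy $\mathbb E|G_B(x,y;z)|^s\le Ce^{-c|x-y|}$.

We use three standard estimates, in which $I$ is any interval.

- **(W)** [13] The average of $\langle x|1_I(H_B)|x\rangle$ over $\epsilon_x$ alone is at most $C|I|$.
- **(M)** [7] The probability that $H_B$ has two or more levels in $I$ is at most $C|B|^2|I|^2$.
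- **(A)** [14] For each $s<1$, $\mathbb E|G_\Gamma(x,y;z)|^s\le C$ for all finite sets $\Gamma$ and all $z$.

Condition (L) holds at strong disorder in every dimension [14]. In $d=1$ it holds at every energy and disorder. The Appendix of Ref. [7] proves this when $y$ is an end point. The general case follows from (A), the Cauchy–Schwarz inequality and the identity $G_{[a,b]}(x,y)=G_{[a,y]}(x,y)[1+G_{[a,b]}(y+1,y)]$ for $x\le y<b$.

We also assume that the density of states $\nu=\nu(E)$ is positive. For the uniform distribution this holds in the interior of the spectrum [15]. Then $\Delta=1/(N\nu)$ and $\gamma=\pi\nu N\xi$.

All our quantities are contained in the vector

$$Y=(Y_\tau,Y_S,Y_{11},Y_{12},Y_{22}),\qquad Y_\tau=-\xi\,\mathrm{Re\,Tr}\,G,\quad Y_{ij}=NL_{ij},\quad Y_S=\tfrac{\xi}{2}\partial_EY_{11}.$$

Indeed $\tau=Y_\tau/\gamma$ and $\tau_S=Y_S/(\gamma Y_{11})$. In this section $0<\xi\le\min(r_0,1/3)$.

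**Reduction to single levels.** Let $H_1=[X,[X,H]]$ be the hopping along the current. To a normalized state $\psi$ we attach the *mark* $m=(m_{11},m_{12},m_{22})$, where

$$m_{11}=4\big(\langle X^2\rangle_\psi-\langle X\rangle_\psi^2\big),\qquad m_{12}=-\langle H_1\rangle_\psi,\qquad m_{22}=\langle v^2\rangle_\psi .$$

Define

$$\phi(u,m)=\frac1{1+u^2}\Big(u,\ \frac{m_{11}u}{1+u^2},\ m_{11},\ m_{12},\ m_{22}\Big).$$

For eigenpairs $(E_\alpha,\psi_\alpha)$ put $u_\alpha=(E_\alpha-E)/\xi$ and $\phi_\alpha=\phi(u_\alpha,m(\psi_\alpha))$. Order the levels so that $w_\alpha=(1+u_\alpha^2)^{-1/2}$ decreases.

**Lemma 1.** *In a box $B$ with sides at most $\ell$, where $\ell\ge2$, we have $|\phi_\alpha|\le\ell^Cw_\alpha$ and*

$$Y_B=\sum_\alpha\phi_\alpha+O\big(\ell^Cw_1(w_2+\xi)\big).\tag{3}$$

*Moreover,*

$$\mathbb Ew_1\le C|B|\xi\ln\tfrac1\xi,\qquad \mathbb Ew_1^2\le C|B|\xi,\qquad \mathbb Ew_2^2\le C|B|^2\xi^2\ln\tfrac1\xi.\tag{4}$$

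*Proof.* With $a_\alpha=E_\alpha-E$ and $D_\alpha=a_\alpha^2+\xi^2$, Eq. (1) reads

$$Y_{ij}=2\xi^2\sum_{\alpha\beta}|X_{\alpha\beta}|^2\,\frac{(a_\alpha-a_\beta)^2}{D_\alpha D_\beta}\Big(\frac{a_\alpha+a_\beta}2\Big)^{i+j-2}.\tag{5}$$

For $Y_{12}$ and $Y_{22}$, use $(a_\alpha-a_\beta)(a_\alpha+a_\beta)=D_\alpha-D_\beta$ to cancel one denominator. Then apply the sum rules

$$\sum_\beta|X_{\alpha\beta}|^2(a_\beta-a_\alpha)=\tfrac12m_{12}(\psi_\alpha),\qquad \sum_\beta|X_{\alpha\beta}|^2(a_\beta-a_\alpha)^2=m_{22}(\psi_\alpha).$$

The result is

$$\begin{aligned}Y_{11}&=2\xi^2\sum_{x,y}(x_1-y_1)^2|G(x,y)|^2,\\ Y_{12}&=-\xi^2\,\mathrm{Tr}\,[H_1GG^\dagger],\\ Y_{22}&=\xi^2\,\mathrm{Tr}\,[(v^2-H_1(H-E))GG^\dagger].\end{aligned}\tag{6}$$

So (3) is exact for $Y_\tau$ and $Y_{12}$. For $Y_{22}$ the remainder is at most $2\xi\sum_\alpha w_\alpha$.

With $G_\alpha=(E+i\xi-E_\alpha)^{-1}$ we also have $Y_{11}=2\xi^2\sum_{\alpha\ne\beta}|X_{\alpha\beta}|^2|G_\alpha-G_\beta|^2$. On expanding the square, the terms $|G_\alpha|^2$ and $|G_\beta|^2$ give the stated sum. The cross terms are at most $C|B|\ell^2w_1w_2$. Applying $\frac\xi2\partial_E$ preserves this bound and gives the component $Y_S$.

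Finally, (W) and (M) give $\mathbb P(w_1>t)\le C|B|\xi/t$ and $\mathbb P(w_2>t)\le C(|B|\xi/t)^2$. Integrating over $\xi<t<1$ gives (4). ∎

For a chain, the variables $h_N$ and $f_N$ in the recursion of Ref. [1] are derivatives with respect to the squared hopping amplitude, of $G_{NN}$ and $2\ln\det(E+i\xi-H)$ respectively. Hence $f_N=-\mathrm{Tr}(H_1G)$, and (6) gives exactly the $L_{12}$ computed there.

**Cutting the sample.** Tile $\Lambda$ by boxes $B$ with sides between $\ell$ and $2\ell$, and put $U=Y_\Lambda-\sum_BY_B$. For large $\gamma$ a bound on $\mathbb E|U|$ is too crude, so we bound the variance.

**Lemma 2.** *For $2\le r\le\ell\le L$, with $\vartheta(r)=C\xi^{-C}e^{-cr}$,*

$$\mathbb E|U-\mathbb EU|^2+|\mathbb EU|\le CN\Big[\frac{r^C}{\ell}\,\xi\ln\frac1\xi+\vartheta(r)\Big].$$

*Proof.* Using (6) and $\partial_EG=-G^2$, write $Y_B=\sum_xy_B(x)$. Each $y_B(x)$ is a sum over closed paths from $x$ of products of one, two or three elements of $\xi G$ or its conjugate, with polynomial weights.

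Since $|G|\le1/\xi$, (L) gives $\|G_B(x,y)\|_q\le C\xi^{-1}e^{-c|x-y|}$ for each fixed $q$. If $B'\subset B$ are boxes, $x\in B'$ and $R=\mathrm{dist}(x,B\setminus B')$, then

$$\|y_B(x)-y_{B'}(x)\|_2\le\vartheta(R).\tag{7}$$

For paths that leave $Q_{R/2}(x)$ this follows from Hölder's inequality. For the others, also use

$$G_B(y,y')-G_{B'}(y,y')=\sum G_{B'}(y,b)\,G_B(b',y'),$$

where the sum runs over bonds from $b\in B'$ to $b'\in B\setminus B'$.

Let $\nabla_p$ denote the change when $\epsilon_p$ is resampled, and let $Q=B\cap Q_r(p)$. For $|x-p|>r/2$, use (7) to compare both $y_B(x)$ and $y_Q(x)$ with boxes about $x$ that exclude $p$. For $|x-p|\le r/2$, compare them with each other. Summing over $x$ gives

$$\|\nabla_pY_B-\nabla_pY_Q\|_2\le\vartheta(r).$$

The same holds with $\Lambda$ in place of $B$. Also $|y_Q(x)|\le r^Cw_1(Q)$, so $\|Y_Q\|_2^2\le Cr^C\xi$ by (4).

If $Q_r(p)$ lies inside one tile, it follows that $\|\nabla_pU\|_2\le\vartheta(r)$. At each of the other sites, of which there are at most $CNr/\ell$, we have $\|\nabla_pU\|_2^2\le Cr^C\xi+\vartheta(r)$. The Efron–Stein inequality [16], $\mathbb E|U-\mathbb EU|^2\le\frac12\sum_p\|\nabla_pU\|_2^2$, now bounds the variance.

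For the mean, use (7) at the interior sites. At the others use $\mathbb E|y(x)|\le Cr^C\xi\ln(1/\xi)+\vartheta(r)$, which follows from (7) and (4). ∎

**The law of the marks.** Let $g=G(\cdot,0;E)$ be the column of the infinite-lattice Green function, whose existence is shown below. Put $A=\epsilon_0+1/g(0)$. Then $\psi=g/\|g\|$ is an eigenfunction at energy $E$ once $\epsilon_0$ is replaced by $A$. We define an average over marks by

$$\nu\,\langle f\rangle=\mathbb E\big[\rho(A)\,f(m(\psi))\big].\tag{8}$$

The device is that of spectral averaging [17].

**Lemma 3.** *For $p\in B$ there are measures $M_{B,p,E'}$ such that*

$$\mathbb E\sum_\alpha|\psi_\alpha(p)|^2F(E_\alpha,m(\psi_\alpha))=\int dE'\,M_{B,p,E'}\big(F(E',\cdot)\big).$$

*Let $|E'-E|\le r_0$ and $|f|+|\nabla f|\le1+|m|^2$. Then $|M_{B,p,E'}(f)|\le C$. If $Q_R(p)\subset B$ with $R\ge1$, then*

$$|M_{B,p,E'}(f)-\nu\langle f\rangle|\le CR^d\big(e^{-R}+|E'-E|\big)^c.\tag{9}$$

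*The law (8) is a probability law with all moments finite.*

*Proof.* In this proof let $g=G_B(\cdot,p;E')$, $\chi=g/g(p)$, $\psi=\chi/\|\chi\|$ and $A=\epsilon_p+1/g(p)$. Neither $\chi$ nor $A$ depends on $\epsilon_p$, and $\chi$ is an eigenvector precisely when $\epsilon_p=A$. Since $dA/dE'=\|\chi\|^2=|\psi(p)|^{-2}$, changing variables from $\epsilon_p$ to $E'$ gives

$$M_{B,p,E'}(f)=\mathbb E[\rho(A)f(m(\psi))].$$

*Moments.* The Schur formula $1/g(p)=E'-\epsilon_p-\sum_{y,y'\sim p}G_{B\setminus p}(y,y')$ and (A) give $\mathbb E|g(p)|^{-s}\le C$. As $|\psi(y)|\le\min(1,|\chi(y)|)$, Cauchy–Schwarz and (L) give

$$\mathbb E|\psi(y)|^2\le\mathbb E|\chi(y)|^{s/2}\le Ce^{-c|y-p|}.$$

By Jensen's inequality all moments of $m$ are bounded uniformly.

*Comparison with a cube.* Put $Q=Q_R(p)$ and $\theta=e^{-R}+|E'-E|$, which we may suppose small. Extend $g_Q=G_Q(\cdot,p;E)$ by zero, and define $A_Q$ and $m_Q$ from it. Then

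$$g-g_Q=G_B(E')\,[(E-E')g_Q+b],$$

where $b(x)=\sum_{y\sim x}g_Q(y)$ on $B\setminus Q$ and $b=0$ on $Q$. In the norm $\|g\|_*=\sum_y(1+|y-p|)|g(y)|$, Cauchy–Schwarz and (L) give

$$\mathbb E\|g-g_Q\|_*^{s/2}+\mathbb E\|b\|_*^{s/2}\le C\theta^c,\qquad \mathbb E\|g_Q\|_*^{s/2}\le C.$$

By Markov's inequality there is a $c_1>0$ such that, outside an event of probability $C\theta^c$,

$$\|g-g_Q\|_*,\ \|b\|_*\le\theta^{c_1},\qquad \|g_Q\|_*,\ |g_Q(p)|^{-1}\le\theta^{-c_1/20}.$$

Inserting these bounds in the definitions gives $|A-A_Q|+|m-m_Q|\le C\theta^{c_1/2}$. Here the difference between $v_B$ and $v_Q$ changes $m_{22}$ by at most $\|b\|^2/|g_Q(p)|^2$.

*Jumps of $\rho$.* Fix $\omega$ in the convex hull of the support of $\rho$, and let $H^\omega$ be $H_Q$ with $\epsilon_p=\omega$. Its Green function at $(p,p;E)$ equals $1/(A_Q-\omega)$. So $|A_Q-\omega|\le t$ forces $H^\omega$ to have a level within $t$ of $E$.

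The eigenvalue equation at a neighbour of $p$ shows that every normalized eigenvector of $H^\omega$ has weight at least $c$ away from $p$. Applying (W) at the sites other than $p$ therefore gives $\mathbb P(|A_Q-\omega|\le t)\le CR^dt$. Integrating against the variation measure $|d\rho|(\omega)$ yields $\mathbb E|\rho(A)-\rho(A_Q)|\le CR^d\theta^c$.

*Conclusion.* These estimates, the moment bounds and Cauchy–Schwarz give

$$|M_{B,p,E'}(f)-M_{Q,p,E}(f)|\le CR^d\theta^c.$$

Taking $E'=E$ and $B=Q_{R+1}(p)$ shows that $g_Q$ converges almost surely in $\|\cdot\|_*$ as $R\to\infty$. This defines the column in (8). The same comparison applies to the limit, which proves (9).

Finally, take $f=1$ and $R\approx\ln(1/|E'-E|)$, and average over $p$ in a large box. This identifies $\mathbb E\rho(A)$ with the density of states at $E$, and gives

$$|\nu(E')-\nu|\le C|E'-E|^c\tag{10}$$

for almost every $E'$ near $E$. ∎

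## 3. Results and Conclusions

Define

$$\Psi(k)=\frac1\pi\int du\,\big\langle e^{ik\cdot\phi(u,m)}-1-ik\cdot\phi(u,m)\big\rangle,\qquad \tau_0=\frac1{\pi\nu}\,\mathrm{p.v.}\!\int\frac{\nu(E')\,dE'}{E'-E}.$$

**Theorem.** *Assume* (L) *and $\nu>0$. There are $C,c,\xi_0>0$ such that, for all $N^{-2}\le\xi\le\xi_0$ and all $k\in\mathbb R^5$,*

$$\Big|\mathbb E\,e^{ik\cdot(Y-\mathbb EY)}-e^{\gamma\Psi(k)}\Big|\le C\,\xi^c\,\gamma^{1/2}|k|,\tag{11}$$

$$\mathbb EY/\gamma=\big(\tau_0,\,0,\,\langle m_{11}\rangle,\,\langle m_{12}\rangle,\,\langle m_{22}\rangle\big)+O(\xi^c).\tag{12}$$

Equation (12) contains the familiar law $L_{11}\propto\xi$ for localized states [18]. Values $\xi<N^{-2}$ are covered by Corollary 1.

*Proof.* Take $r=\lceil\ln^2\xi\rceil$ and $\ell=\lceil\xi^{-\delta}\rceil$. Choose $\delta$ and $\xi_0$ so small that $\ell\le L$ and every factor $\ell^C\ln(1/\xi)$ below is at most $\xi^{-1/8}$. Put $\mathcal E(t)=e^{it}-1-it$, and note that $|\mathcal E(t)-\mathcal E(t')|\le|t-t'|(|t|+|t'|)$.

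In one tile $B$, Lemma 1 gives

$$\|\phi_1\|_2\le\xi^{3/8},\qquad\|Y_B-\mathbb EY_B-\phi_1\|_2\le\xi^{7/8},\qquad\sum_{\alpha\ge2}\mathbb E|\phi_\alpha|^2\le\xi^{15/8}.$$

Together with (3), these imply

$$\begin{aligned}\mathbb E\,e^{ik\cdot(Y_B-\mathbb EY_B)}&=1+\mathbb E\sum_\alpha\mathcal E(k\cdot\phi_\alpha)+O(|k|^2\xi^{5/4}),\\ \mathbb EY_B&=\mathbb E\sum_\alpha\phi_\alpha+O(\xi^{5/4}).\end{aligned}$$

Let $F(u,m)$ be $\mathcal E(k\cdot\phi)/|k|^2$ or one of the last four components of $\phi$. Then $|F|+|\nabla_mF|\le C(1+|m|^2)/(1+u^2)$. By (W), levels with $|E_\alpha-E|>\xi^{1/2}$ contribute at most $\ell^C\xi^{3/2}$ to $\mathbb E\sum_\alpha F$.

For the remaining levels insert $1=\sum_p|\psi_\alpha(p)|^2$ and apply Lemma 3. Use (9) with $R=r$ at interior sites, and the uniform bound at the fraction $O(r/\ell)$ of sites near the boundary. With $\gamma_B=\pi\nu|B|\xi$ we obtain

$$\mathbb E\sum_\alpha F(u_\alpha,m(\psi_\alpha))=\gamma_B\Big[\frac1\pi\int du\,\langle F\rangle+O(\xi^c)\Big].$$

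Since $\sum_B\gamma_B=\gamma$, this and Lemma 2 prove the last four components of (12).

For the first component, (7) lets us replace $\mathbb Ey_\Lambda(x)$ by its infinite-volume value

$$\xi\int\frac{\nu(E')\,(E'-E)\,dE'}{(E'-E)^2+\xi^2}.$$

The sites near the boundary are bounded as in Lemma 2. By (10), this value equals $\xi[\pi\nu\tau_0+O(\xi^c)]$, as required.

Each tile thus has characteristic function $1+\gamma_B\Psi(k)+O(\gamma_B\xi^c|k|^2)$. Since $\mathrm{Re}\,\Psi\le0$ and $|\Psi|\le C|k|^2$, we also have $e^{\gamma_B\Psi}=1+\gamma_B\Psi+O(\gamma_B^2|k|^4)$. Multiply over the independent tiles, and use Lemma 2 for $U$. The left side of (11) is then at most

$$C\gamma|k|^2\big(\xi^c+\xi^{7/8}|k|^2\big)+C\xi^c\gamma^{1/2}|k|,$$

where we may take $c\le1/8$.

Put $t=\xi^{c/2}\gamma^{1/2}|k|$. If $t>1$, the left side of (11) is trivially at most $2t$. If $t\le1$, then $\gamma\ge\pi\nu\xi^{1/2}$ gives $|k|^2\le C\xi^{-5/8}$, and the bound above is at most $Ct$. This proves (11), with $c/2$ in place of $c$. ∎

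**Corollary 1 (crossover).** *Let $N\to\infty$ with $\gamma$ tending to a finite limit, again called $\gamma$, which may be zero. Let $\{\eta_\alpha\}$ be a Poisson process of density $1/\pi$, carrying independent marks of law (8). Then, jointly in distribution,*

$$\Big(\tau-\tau_0,\ \frac{Y_S}{\gamma^3},\ \frac{Y_{ij}}{\gamma^2}\Big)\to\sum_\alpha\Big(\frac{\eta_\alpha}{\eta_\alpha^2+\gamma^2},\ \frac{m_{11}^\alpha\,\eta_\alpha}{(\eta_\alpha^2+\gamma^2)^2},\ \frac{m^\alpha_{ij}}{\eta_\alpha^2+\gamma^2}\Big).\tag{13}$$

*The first sum is taken symmetrically. At $\xi=0$ the left side is defined by continuity.*

*Proof.* By Campbell's formula, $e^{\gamma\Psi}$ is the characteristic function of the centred sum of $\phi$ over a marked Poisson process of density $\gamma/\pi$ in $u$. Set $\eta=\gamma u$ and $\gamma'=N^{-c/4}$. For $\gamma\ge\gamma'$, the errors in (11) and (12) remain $o(1)$ after division by $\gamma^3$. The right side of (13) is continuous in probability for $\gamma\ge0$, so the claim follows in this range.

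For $\gamma<\gamma'$ we compare with $\gamma'$ in the same sample. By (W), with probability $1-O(\sqrt{\gamma'})$ all levels satisfy $|\gamma u_\alpha|\ge\sqrt{\gamma'}$. On this event:

- The change in $\tau$ is at most $\gamma'^2\sum_\alpha|\gamma u_\alpha|^{-3}$, whose mean is $O(\gamma')$.
- Every term of (5), divided by $\gamma^2$, changes by a factor $1+O(\gamma')$. The terms of $Y_{11}$ and $Y_{22}$ are nonnegative, and their sum dominates the corresponding term of $Y_{12}$.
- Differentiating (5) shows that each term of $Y_S/\gamma^3$ changes by $O(\sqrt{\gamma'})$ times the corresponding term of $Y_{11}/\gamma^2$.

The quantities at $\gamma'$ are tight, so all these changes tend to zero in probability. ∎

**The thermopower $\tau$.** Substitute $u=\cot(\varphi/2)$ and put $\kappa=|k|/2\gamma$. The logarithm of the limiting characteristic function of $\tau-\tau_0$ becomes $-\gamma I(\kappa)/\pi$, where

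$$I(\kappa)=\int_0^{2\pi}\frac{1-\cos(\kappa\sin\varphi)}{1-\cos\varphi}\,d\varphi .$$

Now $I''=2\pi J_0$ and $I(0)=I'(0)=0$, where $J_n$ denotes a Bessel function. Therefore

$$\boxed{\ \mathbb E\,e^{ik(\tau-\tau_0)}\to\exp\Big\{-|k|\Big[\int_0^{|k|/2\gamma}J_0(t)\,dt-J_1\Big(\frac{|k|}{2\gamma}\Big)\Big]\Big\}.\ }\tag{14}$$

This law depends on the disorder, energy and dimension only through $\gamma$. At $\gamma=0$ it is $e^{-|k|}$, the Lorentzian of Ref. [4]. For $\gamma>0$ it has variance $1/(2\gamma)$ and excess kurtosis $1/(4\gamma)$, so it is not Gaussian at any finite $\gamma$.

**The kinetic coefficients.** Use the same substitution and the identity $\frac{d}{dq}[qe^{iq}(J_0-iJ_1)]=e^{iq}J_0$. For $\gamma>0$ this gives

$$\mathbb E\,e^{ikNL_{ij}}\to\exp\Big\{2i\gamma\,\big\langle qe^{iq}[J_0(q)-iJ_1(q)]\big\rangle\Big\},\qquad q=km_{ij}/2.\tag{15}$$

At $\gamma=0$ we separate the positive and negative marks and use $\int(1-e^{-t/\eta^2})\,d\eta=2\sqrt{\pi t}$. Then

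$$\frac{NL_{ij}}{\gamma^2}\to\frac2\pi\Big(\frac{\lambda_+^2}{Z_+^2}-\frac{\lambda_-^2}{Z_-^2}\Big),\qquad\lambda_\pm=\big\langle\max(\pm m_{ij},0)^{1/2}\big\rangle,\tag{16}$$

where $Z_\pm$ are independent standard normal variables. This is a stable law of index $1/2$. Its density decays with exponent $3/2$, not with the Lorentzian exponent $2$. The same exponent is known for the broadened local density of localized states [19].

The limit (16) is nondegenerate unless $m_{ij}$ vanishes almost surely. We always have $m_{11}>0$, because an eigenfunction cannot be confined to a hyperplane $x_1=\text{const}$. Also $m_{22}>0$, because $v$ has no normalizable null vector.

In $d=1$ we have $m_{12}\ne0$ almost surely. To see this, fix all potentials but $\epsilon_1$, and let $\chi=g/g(0)$. On sites $y\ge1$, $\chi$ is $\chi(1)=1/(E-\epsilon_1-\text{const})$ times a fixed decaying solution, and on $y\le0$ it is fixed. Hence $\langle\chi|H_1|\chi\rangle=b_0+2\chi(1)+b_2\chi(1)^2$ with fixed $b_0,b_2$. This vanishes for at most two values of $\epsilon_1$.

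Furthermore, in $d=1$ the eigenvalue equation gives $m_{12}=\langle\epsilon\rangle_\psi-E$. For the uniform distribution with $E\le-W/2$ this is nonnegative, so $\lambda_-=0$. The parameters $E=-1$, $W=2$ of Ref. [1] fall in this range. There $y=NL_{12}/\gamma^2$ has the one-sided Lévy density

$$\boxed{\ P(y)=\frac{\lambda_+}{\pi}\,y^{-3/2}\exp\Big(-\frac{\lambda_+^2}{\pi y}\Big),\qquad y>0.\ }\tag{17}$$

**The Peltier and Seebeck coefficients at $\gamma=0$.** The argument for (16) applies equally to $L_{12}-tL_{11}$. Form $\lambda_\pm(t)$ from the mark $m_{12}-tm_{11}$. Provided these are not both zero, we obtain a law of Lamperti's type [20],

$$\mathbb P(|e|\Pi>t)\to\frac2\pi\arctan\frac{\lambda_+(t)}{\lambda_-(t)}.$$

By (13), $\tau_S$ tends to $\sum_\alpha m^\alpha_{11}\eta_\alpha^{-3}\big/\sum_\alpha m^\alpha_{11}\eta_\alpha^{-2}$. This limit is symmetric and is a weighted mean of the $1/\eta_\alpha$. It is therefore bounded by $1/\min|\eta_\alpha|$, so that

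$$\mathbb P(|\tau_S|>t)\le1-e^{-2/(\pi t)}.$$

If a point $\eta\to0$ is added to the process, then $\eta\tau_S\to1$ almost surely. Fatou's lemma then gives the matching lower bound $\mathbb P(|\tau_S|>t)\ge(2-o(1))/(\pi t)$.

Thus $\tau_S$ has the tail of the unit Lorentzian. It is nevertheless not Lorentzian, because $\mathbb P(|\tau_S|>1)\le1-e^{-2/\pi}<1/2$.

**Corollary 2 (Gaussian regime).** *Let $\xi\to0$ and $\gamma\to\infty$, at any rates. Then $(Y-\mathbb EY)/\sqrt\gamma$ tends to a Gaussian with covariance*

$$\Sigma_{\tau\tau}=\tfrac12,\qquad\Sigma_{\tau S}=\tfrac18\langle m_{11}\rangle,\qquad\Sigma_{SS}=\tfrac1{16}\langle m_{11}^2\rangle,\qquad\Sigma_{ij,kl}=\tfrac12\langle m_{ij}m_{kl}\rangle,$$

*and $\Sigma_{\tau,ij}=\Sigma_{S,ij}=0$. The distribution function of each nondegenerate component differs from its limit by at most $C(\xi^c+\gamma^{-1/2})$. For fixed $\xi\le\xi_0$ and $N\to\infty$ the limit is also Gaussian, with covariance $\Sigma+O(\xi^c)$.*

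*Proof.* The listed entries are those of $\Sigma=\pi^{-1}\int du\,\langle\phi\phi^{\mathsf T}\rangle$. Taylor's formula gives

$$\big|\gamma\Psi(k/\sqrt\gamma)+\tfrac12k\cdot\Sigma k\big|\le C|k|^3/\sqrt\gamma .$$

With (11), this proves convergence. Esseen's smoothing inequality [21], cut off at $|k|=\min(\xi^{-c/2},c\sqrt\gamma)$, gives the rate.

For fixed $\xi$, take $r=\lceil\ln^2\ell\rceil$ in Lemma 2. Then $N^{-1}\mathbb E|U-\mathbb EU|^2\to0$ as $\ell\to\infty$, uniformly in $N$. At fixed $\ell$, tile by equal cubes except in a boundary layer. The classical central limit theorem then applies to $\sum_BY_B$. By the triangle inequality in $L^2$, the resulting covariances converge as $\ell\to\infty$. So $Y$ has a Gaussian limit, and (11) determines its covariance up to $O(\xi^c)$. ∎

In particular, for $\xi\to0$ and $\gamma\to\infty$ the fluctuations of $\tau$ become independent of those of the $L_{ij}$. The Gaussian limit of $\tau$ has variance $\Delta/(2\pi\xi)$. That of $\tau_S=Y_S/(\gamma Y_{11})$ has the much smaller variance $\langle m_{11}^2\rangle/(16\langle m_{11}\rangle^2\gamma^3)$.

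These results cover every energy with $\nu>0$ in a chain, and the region (L) in higher dimensions. They do not reach the metal–insulator transition. The lifetime enters only as a uniform broadening. The averages (8) are given in terms of the Green function but have not been evaluated in closed form.

We have shown that the change to Gaussian statistics takes place when $\xi$ passes the level spacing, and that it follows Eqs. (14) and (15). Well below this scale $\tau$ is Lorentzian, but $\tau_S$ is not, and the kinetic coefficients obey stable laws of index $1/2$. At the parameters of Ref. [1], the limiting distribution of $L_{12}$ is the Lévy law (17).
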